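\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Conformal normal metrics and real analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a smooth conformal structure in dimension $n\ge3$ has smooth conformal normal metrics at all points of an open set, with continuously prescribed first jets and locally uniform bounds, if and only if it is real analytic there. If no bounds are imposed, the set of points where normalization is possible differs from the analytic locus by a meager set. This is a converse to G\"unther's existence theorem. For prescribed first jets, it answers a question of Z.~Zhang outside a meager set of base points. The proof first derives Gevrey regularity from integral identities with a moving base point. A blow-up argument then reduces analyticity to the nonsolvability of a family of first-order equations.
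\end{abstract}
\maketitle

\section{Introduction}
Let $(M,g_0)$ be a smooth Riemannian manifold. A metric $\tilde g=\Phi g_0$ is called \emph{conformal normal at $p$} when its exponential map at $p$ preserves volume near the origin, that is, when
\begin{equation}\label{det}
 \det(\tilde g_{ij})=1
\end{equation}
near $p$ in $\tilde g$-normal coordinates. Lee and Parker \cite[Theorem~5.1]{LP} achieved \eqref{det} up to an error of any given finite order. G\"unther solved it exactly for analytic metrics in 1986 (see \cite[p.~173]{Gu}), and later solved it with conformal factors of finite H\"older regularity \cite{Gu}. Cao \cite{Cao} stated that a smooth factor always exists. Z.~Zhang \cite{Zh} recently disproved this with metrics whose angular dependence obstructs normalization at one distinguished point. He asked for a geometric condition that is necessary and sufficient for smooth existence. We show that when the base point varies, the condition is real analyticity of the conformal class.

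In this paper $n=\dim M\ge3$ and $q=\sqrt{n-1}$. For $y\in\R^n$ we put $r=|y|$ and $D=y\cdot\partial_y$. The Laplacian $\Delta_S$ of the unit sphere $S$ has eigenvalues $-\lambda_\ell=-\ell(\ell+n-2)$. We set $\mu_\ell=\sqrt{\lambda_\ell}/q$. By concavity,
\begin{equation}\label{gaps}
 1/q\le\mu_{\ell+1}-\mu_\ell\le\mu_2-\mu_1<3/4\qquad(\ell\ge1).
\end{equation}

We call $g_0$ \emph{conformally analytic at $o$} if some smooth conformal multiple of $g_0$ has real analytic coefficients in some smooth chart around $o$; compare \cite{LLS}. A conformal normal metric is determined by the first jet of $\Phi$ at $p$ (Lemma~\ref{unique}). We therefore fix a continuous one-form $\vartheta$ and prescribe
\begin{equation}\label{jet}
 \Phi(p)=1,\qquad d\Phi(p)=\vartheta(p).
\end{equation}
The customary choice is $\vartheta=0$. For $\Lambda\ge1$, let $E_\Lambda$ be the set of points $p$ for which there is a positive $\Phi\in C^\infty(M)$ with $\|\ln\Phi\|_{C^{10}}\le\Lambda$ such that \eqref{jet} holds and \eqref{det} holds on a normal ball of radius $1/\Lambda$ about $p$.

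\begin{theorem}\label{main}
Let $g_0$ be a smooth metric in dimension $n\ge3$, and let $o\in M$. The following are equivalent.
\begin{enumerate}
\item[(i)] The metric $g_0$ is conformally analytic at $o$.
\item[(ii)] Some $E_\Lambda$ contains a neighborhood of $o$.
\item[(iii)] Some $E_\Lambda$ is dense in a neighborhood of $o$.
\end{enumerate}
If they hold and $\vartheta$ is smooth, the conformal factors can be chosen to depend smoothly on $p$ near $o$.
\end{theorem}

Since $\ln\Phi$ can be cut off, $E=\bigcup_\Lambda E_\Lambda$ is the set of all points at which \eqref{det} and \eqref{jet} have a smooth local solution.

\begin{corollary}\label{baire}
Let $\Omega$ be the open set on which $g_0$ is conformally analytic. Then $\Omega\subset E$, and $E\setminus\Omega$ is meager. In particular, $E$ is residual if and only if $\Omega$ is dense.
\end{corollary}

Thus a smooth family of exact conformal normal charts exists only for analytic conformal structures. It is essential that each factor be smooth, although only ten derivatives are bounded uniformly. Factors with a fixed finite number of derivatives exist, with uniform bounds, for every smooth metric; see \cite{Gu} and the formulation in \cite[Section~2]{HJWXZ}. Arguments that use only such factors are unaffected. The implication (i)$\Rightarrow$(ii) is G\"unther's theorem with parameters. The new assertion is (iii)$\Rightarrow$(i).

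Its proof has two stages. Normalization at $p$ is governed by Cao's operator
\[
 N=(n-1)D^2+\Delta_S=r^2\Delta+(n-2)D(D-1).
\]
Pairing the differentiated equation with singular solutions of the adjoint equation bounds certain integrals of the metric. As functions of $p$, these integrals form an overdetermined elliptic pseudodifferential system. Its constants grow polynomially with the order of differentiation, which gives Gevrey regularity. In the second stage we deform the Gevrey weights continuously to analytic weights. If the weighted norm does not stay small, rescaling at a nearly extremal derivative produces entire functions that solve a first-order equation $(\mathcal L+c)F=G$. Here $G$ comes from the metric, and moving $p$ realizes every $c\in\C$. Solvability for all $c$ forces $G=0$, and a contradiction follows.

The use of an integral identity at the roots $\mu_\ell$, the formal uniqueness argument, and the multiplier bound on the cylinder come from \cite{Zh}. Our choice of coordinates follows the method of DeTurck and Kazdan \cite{DK}; see \cite{LS} for other conformal gauges. The second stage borrows the deformation of exponential weights from analytic microlocal analysis \cite{Sj} and the proof of estimates by rescaling from \cite{Si}. The prototype of a solvability hypothesis that forces analyticity is Lewy's example \cite{Le}.

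Section~\ref{sec:proof} contains the proof of Theorem~\ref{main}. Section~\ref{sec:failure} deduces Corollary~\ref{baire}, gives explicit metrics for which $E$ is meager, and shows that $E\setminus\Omega$ can be nonempty.

\section{Proof of Theorem~\ref{main}}\label{sec:proof}
For a scalar or vector valued function on $\R^n$ we write $|\nabla^jf|=\sup_{|v|=1}|\partial_v^jf|$, where $|v|$ refers to an inner product. By Banach's theorem on symmetric multilinear forms \cite{Ba}, this also bounds $|\partial_{v_1}\cdots\partial_{v_j}f|$ for all unit vectors $v_i$. Replacing $g_0$ by a conformal multiple near $o$ only changes $\vartheta$ and $\Lambda$, so we may work with any representative.

\subsection{The normalization equations}
\begin{lemma}\label{gauge}
There are coordinates $x$ centered at $o$ and a metric $g$ conformal to $g_0$ whose inverse matrix $a=(a^{ij})$ satisfies
\begin{equation}\label{dirac}
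 a(0)=I,\qquad\det a=1,\qquad\partial_ia^{ij}=0.
\end{equation}
\end{lemma}

\begin{proof}
Start with a chart in which $g_0(0)=I$. For a map $F$ near the identity, put $J=\det(dF)/\sqrt{\det g_0}$ and $g=J^{2/n}g_0$. Then $g$ has determinant one in the coordinates $F^l$. The third condition says that these coordinates are $g$-harmonic, that is,
\[
 \divg_{g_0}\bigl(J^{1-2/n}\nabla_{g_0}F^l\bigr)=0.
\]
At $g_0=I$, $F=\mathrm{id}$, the linearization is the strongly elliptic Lam\'e operator $\Delta+(1-2/n)\nabla\divg$. With Dirichlet conditions on the unit ball it is an isomorphism from $C^{2,1/2}$ to $C^{0,1/2}$. A dilation makes $g_0$ close to $I$, so the implicit function theorem gives a solution. It is smooth by elliptic regularity. An affine change of determinant one arranges the centering and $a(0)=I$.
\end{proof}

Let $B$ be a ball in this chart and $p\in B$. A \emph{normal pair at $p$ on $B$} consists of smooth functions $\Phi>0$ and $\sigma\ge c|x-p|^2$ on $B$, for some $c>0$, such that $\Phi(p)=1$, $\sigma(p)=0$, and $X=d\sigma$ satisfies
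\begin{gather}
 a^{ij}X_iX_j=2\Phi\sigma,\label{eik}\\
 \Phi a^{ij}\partial_iX_j+\tfrac{n-2}2a^{ij}X_i\partial_j\Phi=n\Phi^2.\label{lap}
\end{gather}
Near $p$, \eqref{eik} says that $\sigma=\rho^2/2$, where $\rho$ is the distance from $p$ for $\tilde g=\Phi g$. Equation \eqref{lap} reads $\Delta_{\tilde g}\sigma=n$, which is equivalent to \eqref{det}. It is also equivalent to the conformally invariant equation
\begin{equation}\label{nlap}
 \divg\bigl(|\nabla\ln\sigma|^{n-2}\nabla\ln\sigma\bigr)=0\qquad(x\ne p).
\end{equation}

Put $u=(a,\Phi,X)$ and $Z=\nabla^2_{\tilde g}\sigma-\tilde g$. The tensor $Z$ vanishes to second order at $p$. Bochner's formula gives $\Ric(\nabla\sigma,\nabla\sigma)+|Z|^2=0$ for the metric $\tilde g$. In harmonic coordinates, the second-order part of the contravariant Ricci tensor of $g$ is $\frac12a^{ij}\partial_i\partial_ja$. The conformal transformation law therefore yields
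\begin{equation}\label{ric}
\begin{gathered}
 c^{ij}\partial_i\partial_j\Phi-\Phi^2a^{ij}(\partial_i\partial_ja)(X,X)=Q(X,X)+2|\Phi Z|_g^2,\\
 c=\Phi\bigl(a(X,X)\,a+(n-2)\,aX\otimes aX\bigr).
\end{gathered}
\end{equation}
Here $Q$ is a matrix of quadratic forms in $(\nabla a,\nabla\Phi)$, with coefficients polynomial in $(a,\Phi)$. Since $\det a=1$, equation \eqref{ric} is polynomial in $u$ and its derivatives, and each monomial contains at most two derivatives in total.

The \emph{adapted coordinates} $y=a(p)^{-1/2}(x-p)$ also satisfy \eqref{dirac}. In them $a=I+O(r)$, $\Phi=1+O(r)$, $X=y+O(r^2)$ and $Z=O(r^2)$. Hence the linearization of \eqref{ric} at $u$ is
\begin{equation}\label{lin}
 \sum_{|\alpha|\le2}b_\alpha\partial^\alpha\dot u
 =N\dot\Phi-(\Delta\dot a)(y,y)+\sum_{|\alpha|\le2}O(r^{|\alpha|+1})\,\partial^\alpha\dot u.
\end{equation}
The coefficients are smooth, and their $C^3$ norms are controlled by $\|u\|_{C^6}$.

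\subsection{Uniqueness and the analytic solution}\label{sec:exist}
On homogeneous polynomials of degree $j$, the eigenvalues of $N$ are $(n-1)j^2-\lambda_\ell$ with $\ell\le j$, and
\begin{equation}\label{eig}
 (n-2)j(j-1)\le(n-1)j^2-\lambda_\ell\le(n-1)j^2.
\end{equation}

\begin{lemma}\label{unique}
Two normal pairs at $p$ on $B$ with the same $d\Phi(p)$ coincide.
\end{lemma}

\begin{proof}
Use adapted coordinates. Suppose that $\Phi_1-\Phi_2=O(r^j)$ with $j\ge2$, and let $\phi$ be its Taylor term of degree $j$. In the difference of the equations \eqref{eik}, the leading operator on $\sigma_1-\sigma_2$ is $2(D-1)$, so $\sigma_1-\sigma_2=O(r^{j+2})$. The difference of the equations \eqref{ric} then gives $N\phi=0$, and $\phi=0$ by \eqref{eig}. Thus $v=\ln(\sigma_1/\sigma_2)$ vanishes to infinite order at $p$.

By \eqref{nlap}, $(N+R)v=0$ near $p$. Here $R$ is a second-order operator in $D$ and the rotation fields, whose coefficients, together with their derivatives along these fields, are $O(r)$. Introduce the new radius $\hat r=r^{1/q}$ and write $v=\hat r^{(n-2)/2}\hat v$. Then $N$ becomes $\hat r^2\Delta+(n-2)^2/4$, and so
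\[
 |P\hat v|\le C\hat r^{-2}|\hat v|+C|\nabla\hat v|,
\]
where $P$ is elliptic with real Lipschitz coefficients. By Regbaoui's theorem \cite{Re}, for such $P$ a solution of $|P\hat v|\le C_1\hat r^{-2}|\hat v|+C_2\hat r^{-1}|\nabla\hat v|$ with $C_2$ sufficiently small is zero if it vanishes to infinite order at the origin. Hence $v=0$ near $p$. Away from $p$, $d\sigma_1$ and $d\sigma_2$ are nonzero, so \eqref{nlap} is nondegenerate. Ordinary unique continuation \cite[Theorem~17.2.6]{Ho} gives $v=0$ on $B$.
\end{proof}

We now prove (i)$\Rightarrow$(ii). For this purpose only, let $g$ be an analytic representative, written in its own normal coordinates $y$ at $p$. Following Cao, we seek $\sigma=r^2e^{2w}/2$. By the Gauss lemma, the eikonal equation defines $\Phi=e^{2w}P$, where $P=1+2Dw+r^2g^{ij}w_iw_j$. Equation \eqref{nlap} becomes
\begin{equation}\label{weq}
 DG+r^2\partial_i(Gg^{ij}w_j)-(n-2)G\,Dw=0,\qquad G=\sqrt{\det g}\,P^{(n-2)/2}.
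\end{equation}
Give a homogeneous polynomial $f_j$ the Hilbert--Schmidt norm of its symmetric coefficient tensor. This norm is rotation invariant and submultiplicative, and $\|\partial_if_j\|\le j\|f_j\|$. Let $\mathcal W^s$ be the space of series $\sum_{j\ge2}f_j$ with $\sum j^s\|f_j\|<\infty$.

Write $w=\beta\cdot y+v$. The left side of \eqref{weq} is an analytic function of $g$, $y_i\partial_jg$, $y_i\partial_jw$ and $y_iy_j\partial_l\partial_mw$, and it has no terms of degree $0$ or $1$. It therefore defines an analytic map of small $(g-I,\beta,v)\in\mathcal W^2\times\R^n\times\mathcal W^2$ into $\mathcal W^0$. Its derivative in $v$ at the origin is $N$, an isomorphism by \eqref{eig}. A dilation makes $g-I$ and $\beta$ small, uniformly for $p$ near $o$ and bounded $\beta$. The implicit function theorem gives a solution that is jointly analytic in $(p,\beta,y)$. Since $d\Phi(0)=4\beta$, this proves (ii) and the last assertion of Theorem~\ref{main}.

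The implication (ii)$\Rightarrow$(iii) is trivial. From now on we assume (iii) and use the chart of Lemma~\ref{gauge}.

\subsection{The differentiated equation}
The $C^{10}$ bound controls the exponential maps of the metrics $\Phi g$, and their inverses, on balls of a fixed size. There are therefore $R,C_0>0$ and a dense set $E'\subset B_{2R}$ such that each $p\in E'$ has a normal pair on $B_{2R}$ with
\begin{equation}\label{hyp}
 \|u_p\|_{C^6}\le C_0,\qquad\Phi_p\ge C_0^{-1},\qquad\sigma_p\ge C_0^{-1}|x-p|^2.
\end{equation}

\begin{proposition}\label{gevrey}
Under \eqref{hyp} there are $C,\gamma\ge1$ such that $|\nabla^ju_p|\le C^{j+1}(j!)^\gamma$ on $B_R$ for all $j\ge0$ and $p\in E'$.
\end{proposition}

In the proof, $|\nabla^jf(x)|$ is taken with respect to the inner product $g(x)$. Put
\[
 R_k=R(1+1/k),\qquad \cM_j=C_1\prod_{6<i\le j}i^\gamma,
\]
where $C_1\ge1$ bounds the derivatives of order at most $6$ and $\gamma$ will be chosen large. Let $k=2m\ge8$ and assume inductively that
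\begin{equation}\label{ind}
 |\nabla^ju_p|\le\cM_j\quad\text{on }B_{R_{k-2}}\qquad(j\le k-2,\ p\in E').
\end{equation}
We shall prove the same statement with $k$ in place of $k-2$.

Let $\epsilon_k=R/(2k^2)$. Fix a ball $B^*_\varrho=B_\varrho(x_*)\subset B_{R_k+\epsilon_k}$ with $\varrho\le\min(1,\epsilon_k)$, and set
\[
 \cA_p=\cM_{k-2}+\sup_{B^*_\varrho}\bigl(|\nabla^{k-1}u_p|+|\nabla^ku_p|\bigr),\qquad\cA=\sup_{p\in E'}\cA_p.
\]
We write $f\lesssim f'$ for $|f|\le(k/\varrho)^Cf'$, with $C$ independent of $k,\varrho,x_*,p$ and $\gamma$. Within distance $O(1/k)$ of $x_*$, the norms of derivatives of order $O(k)$ defined by the different inner products $g(x)$ agree up to a bounded factor. Below, $v$ denotes a unit vector for one of these inner products.

Let $\mathcal G$ be a fixed polynomial in $u=u_p$ and its derivatives, with at most two derivatives in each monomial, and let $\sum b_\alpha\partial^\alpha$ be its linearization. On $B^*_\varrho$ we have
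\begin{equation}\label{leib}
 \partial_v^k\mathcal G=\sum_{i\le|\alpha|\le2}\binom ki\partial_v^ib_\alpha\,\partial_v^{k-i}\partial^\alpha u+\mathcal R,\qquad|\mathcal R|+|\nabla\mathcal R|\lesssim\cA_p.
\end{equation}
Indeed, the sum collects all terms that contain a derivative of order at least $k$. So $\mathcal R$ and $\nabla\mathcal R$ consist of at most $k^C$ terms, each bounded by $k^Ck!\prod_\nu(|\nabla^{j_\nu}u|/j_\nu!)$ with $j_\nu\le k$ and $\sum j_\nu\le k+3$. If some $j_\nu\ge k-1$, the others are at most $4$ and the term is $\lesssim\cA_p$. Otherwise note that $\cM_j/j!$ is comparable to $\pi_j=\prod_{6<i\le j}i^{\gamma-1}$, and that $\pi_i\pi_j\le\pi_{i+j-6}$ for $i,j\ge6$. Thus $\prod\pi_{j_\nu}\le\pi_{k-2}$, and the term is $\lesssim\cM_{k-2}$.

Apply \eqref{leib} to \eqref{ric} and move the derivatives in excess of $k$ outside the coefficients. Since $b_\alpha$ vanishes to order $|\alpha|$ at $p$, we obtain
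\begin{equation}\label{far}
\begin{gathered}
 \partial_i\partial_j\bigl(c^{ij}\partial_v^k\Phi-\Phi^2a^{ij}(\partial_v^ka)(X,X)\bigr)=\partial_iF^i+F,\\
 F^i\lesssim|x-p|\cA_p,\qquad F\lesssim\cA_p.
\end{gathered}
\end{equation}

For $p\in E'\cap B^*_{\varrho/2}$ we need a finer identity. In adapted coordinates put
\[
 W=\Delta^m\Phi,\qquad H=\Delta^ma,\qquad N_k=(n-1)(D+k)^2+\Delta_S.
\]
Then $\Delta^mN=N_k\Delta^m$. Also $\Delta^m=c_k\int_S\partial_v^k\,dv$ with $0<c_k\le k^C$, so \eqref{leib} can be averaged over $v$ at polynomial cost. Since $\partial_ia^{ij}=0$,
\[
 \Delta^m\bigl((\Delta a)(y,y)\bigr)=(\Delta H)(y,y)+k\tr H.
\]
Applying \eqref{leib} to $\det a=1$ gives
\begin{equation}\label{trace}
 \tr H-\tr H(0)\lesssim r\cA_p.
\end{equation}
This estimate involves only $a$, and holds in coordinates adapted to any point of $B^*_{\varrho/2}$. Now \eqref{lin} and \eqref{leib} yield
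\begin{equation}\label{near}
 N_k\bigl(W-W(0)\bigr)-(\Delta H)(y,y)=\sum_{|\alpha|\le2}\partial^\alpha F_\alpha,\qquad F_\alpha\lesssim r^{|\alpha|+1}\cA_p,
\end{equation}
with smooth $F_\alpha$. An additive constant, coming from $\mathcal R(0)$, $\tr H(0)$ and $W(0)$, is absent because every displayed term vanishes at $y=0$.

We shall test these identities at small scales. Choose $\chi\in C_c^\infty(B^*_{2\epsilon_k})$, equal to $1$ on $B^*_{\epsilon_k}$, with $|\nabla^j\chi|\le(Ck^3)^j$ for $j\le k$ \cite[Theorem~1.4.2]{Ho}. Its support lies in $B_{R_{k-2}}$. For $6\le j\le k-2$ we have $\cM_{k-2-j}\le(k-2)^{-\gamma(j-6)/2}\cM_{k-2}$. So for large $\gamma$ the Leibniz rule gives
\begin{equation}\label{global}
 \nabla^{k-2}(\chi u_p)\lesssim\cM_{k-2}\quad\text{on }\R^n.
\end{equation}
Whenever a function on $\R^n$ is required, $u_p$ means $\chi u_p$. For $0<\delta\le1$ define
\[
 \av f_{x,\delta}=\sup_\varphi\Bigl|\int f(x+\delta z)\varphi(z)\,dz\Bigr|,
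\]
where $\hat\varphi\in C_c^\infty(\{1/2<|\xi|<2\})$ and $\|\hat\varphi\|_{C^{2n+20}}\le1$. We use two elementary properties, with constants independent of $\delta$.

First, let $\mathfrak m$ be a Fourier multiplier that is homogeneous of degree $d$ and whose $C^{2n+20}$ norm on the annulus is $\lesssim1$. Then $\av{\mathfrak mf}_{x,\delta}\lesssim\delta^{-d}\av f_{x,\delta}$. The symbol $(v\cdot\xi/|\xi|)^k$ gives, for the Laplacian adapted to any point of $B^*_\varrho$,
\begin{equation}\label{riesz}
 \av{\partial_v^kf}_{x,\delta}\lesssim\av{\Delta^mf}_{x,\delta}.
\end{equation}
Second, $\varphi$ and its derivatives are $O(|z|^{-2n-20})$. For $x\in B^*_{\varrho/4}$ we may therefore multiply the test function by a cutoff of scale $\varrho$ around $x$, at the cost of an error $\lesssim\delta^2\cA_p$. For the part of $\nabla^ku_p$ outside $B^*_\varrho$, integrate by parts twice and use \eqref{global}. In this way identities valid on $B^*_\varrho$ can be tested.

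\subsection{The integral identity}
Let $[\nabla^ka]$ be the supremum over $v$ of the $C^{0,1/8}$ seminorm of $\partial_v^ka$ on $B^*_{\varrho/4}$.

\begin{lemma}\label{moment}
We have $[\nabla^ka]\lesssim\cA$.
\end{lemma}

\begin{proof}
By \eqref{gaps} there is $\ell$ with $\beta=\mu_\ell-k\in[1/8,7/8]$, and $2\le\ell\le Ck$. Let $Y$ run through a real orthonormal basis of spherical harmonics of degree $\ell$. The function $r^{-n-\beta}Y$ is annihilated by the transpose $(n-1)(k-n-D)^2+\Delta_S$ of $N_k$. Multiply \eqref{near} by this function and by a cutoff of scale $\varrho$, and integrate by parts. There are no boundary terms at the origin, because $W$ and $H$ are smooth and $\beta<1$. The terms containing $F_\alpha$ or a derivative of the cutoff are $\lesssim\cA$.

Let $\eta$ be a cutoff of scale $\varrho$, supported in $B^*_\varrho$ and equal to $1$ on $B^*_{3\varrho/4}$. In the rest of this proof, $H$ means $\eta H$. We have shown that
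\begin{equation}\label{T}
 T^YH(0):=\int_{\R^n}\Delta\bigl(y_iy_jr^{-n-\beta}Y\bigr)\bigl(H^{ij}(y)-H^{ij}(0)\bigr)\,dy\lesssim\cA.
\end{equation}
In the fixed coordinates, with $U=\eta\nabla^ka$, this reads
\[
 \int\mathcal K(p,z)\bigl(U(p+z)-U(p)\bigr)\,dz\lesssim\cA,\qquad|\mathcal K|+|\nabla_p\mathcal K|\lesssim|z|^{-n-\beta}.
\]
The bounds on the functional $\mathcal K(p,z)$ follow from the averaging formula for $\Delta^m$. By continuity, the estimate holds for all $p\in B^*_{\varrho/2}$.

Fix $x\in B^*_{\varrho/4}$ and integrate in $p$ against $\delta^{-n}\varphi((p-x)/\delta)$, cut off to $B^*_{\varrho/2}$. Then replace $\mathcal K(p,z)$ by $\mathcal K(x,z)$ and remove the cutoff. This changes the factor multiplying $U(p+z)-U(p)$ by a function whose $W^{1,1}$ norm in $p$ is $\lesssim|z|^{-n-\beta}$, uniformly in $\delta$. After the difference is moved from $U$ to that function, the error is
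\[
 \lesssim\cA\int\min(1,|z|)|z|^{-n-\beta}\,dz\lesssim\cA.
\]
Consequently, in coordinates adapted to $x$, the convolution operator defined by \eqref{T} satisfies
\begin{equation}\label{Tbound}
 \av{T^YH}_{x,\delta}\lesssim\cA.
\end{equation}

The Fourier transform of $r^{-n-\beta}Y$ is given by analytic continuation of \cite[Chapter~IV, Theorem~4.1]{SW}. It shows that $T^Y$ has the symbol
\[
 t^Y_{ij}(\xi)=c'|\xi|^2\partial_i\partial_j\bigl(|\xi|^\beta Y(\xi/|\xi|)\bigr),\qquad
 |c'|=\frac{\pi^{n/2}\,\Gamma(\frac{\ell-\beta}2)}{2^\beta\,\Gamma(\frac{\ell+\beta+n}2)}.
\]
Both $c'$ and $1/c'$ are $\lesssim1$. Let $\omega\in S$, and let $A$ be a symmetric matrix with $A\omega=0$ and $\tr A=0$. Then $t^Y(\omega)A=c'\,Y''(\omega)\cdot A$, where $Y''$ is the trace-free spherical Hessian. The stabilizer of $\omega$ in $O(n)$ acts irreducibly on such matrices, so
\[
 \sum_Y\bigl(Y''(\omega)\cdot A\bigr)Y''(\omega)=c_\ell A.
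\]
Taking the trace and using $\int_S|Y''|^2=\frac{n-2}{n-1}\lambda_\ell(\lambda_\ell-n+1)$ gives $c_\ell\ge c(n)>0$. An arbitrary symmetric $A$ differs from a matrix of this type by a linear expression in $A\omega$ and $\tr A$. It is therefore a linear combination of the quantities $t^Y(\omega)A$, $A\omega$ and $\tr A$, with coefficients that are smooth in $\omega$ and have $C^{2n+20}$ norms $\lesssim1$. By \eqref{dirac}, \eqref{trace} and \eqref{Tbound},
\[
 \av H_{x,\delta}\lesssim\delta^\beta\sum_Y\av{T^YH}_{x,\delta}+\delta\av{\divg H}_{x,\delta}+\av{\tr H}_{x,\delta}\lesssim\delta^{1/8}\cA.
\]
By \eqref{riesz}, the same bound holds for $\partial_v^ka$. Thus on $B^*_{\varrho/4}$ its Littlewood--Paley piece of scale $\delta$ is $\lesssim\delta^{1/8}\cA$, with gradient $\lesssim\delta^{-7/8}\cA$. The low-frequency piece is controlled by \eqref{global}. Summation over dyadic $\delta$ proves the lemma.
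\end{proof}

\subsection{The Gevrey estimate}
Put $\cH_p=\cA_p+[\nabla^ka]$ and $\theta=1/(48n)$.

\begin{lemma}\label{osc}
For $p\in E'$ and $0<\delta\le1$ we have $\av{\partial_v^ku_p}_{x_*,\delta}\lesssim\delta^\theta\cH_p$.
\end{lemma}

\begin{proof}
For $a$ this follows from the definition of $\cH_p$. We next treat $\Phi$. Put $d=|x_*-p|$.

Suppose that $d\ge\delta^{1-\theta}$. Test \eqref{far} at scale $\delta$ and freeze the coefficients on the left at $x_*$. Their oscillation is at most $C(d+|x-x_*|)|x-x_*|$. By \eqref{eik} and \eqref{hyp}, the matrix $d^{-2}c(x_*)$ is bounded and uniformly positive definite. Inverting its symbol gives
\[
 \av{\partial_v^k\Phi}_{x_*,\delta}\lesssim\av{\partial_v^ka}_{x_*,\delta}+(\delta/d)\cA_p\lesssim\delta^\theta\cH_p.
\]

Suppose that $d<\delta^{1-\theta}$. We may assume $\delta^{1-\theta}<\varrho/8$, since otherwise the trivial bound suffices. Use coordinates adapted to $p$, and let $w$ be $W-W(0)$ times a cutoff of scale $\varrho$ around $p$, supported in $B^*_{\varrho/4}$. There $H-H(0)\lesssim r^{1/8}\cH_p$, so \eqref{near} gives
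\[
 N_kw=\sum_{|\alpha|\le2}\partial^\alpha\bigl(r^{|\alpha|}f_\alpha\bigr),\qquad f_\alpha\lesssim r^{1/8}\cH_p,
\]
with $f_\alpha$ supported in $B^*_{\varrho/4}$. By \eqref{gaps} we can choose $\nu\in[1/24,1/12]$ with $|k+\nu-\mu_j|\ge c(n)$ for all $j$. On the cylinder with coordinates $(\ln r,y/r)$ we have $\|r^{-\nu}N_kw\|_{H^{-2}}\lesssim\cH_p$. The operator $r^{-\nu}N_kr^\nu$ has the multiplier $q^2((k+\nu+\ii\xi)^2-\mu_j^2)$, whose modulus is at least $c(n)k^{-1}(1+\xi^2+\lambda_j)$. Plancherel's theorem gives $\int r^{-2\nu-n}w^2\,dy\lesssim\cH_p^2$. Since the test functions have mean zero, the Cauchy--Schwarz inequality yields
\[
 \av W_{x_*,\delta}\lesssim\delta^{-n/2}(d+\delta)^{\nu+n/2}\cH_p\lesssim\delta^\theta\cH_p.
\]
Now use \eqref{riesz}.

Finally, differentiate \eqref{lap} once, use $dX=0$, and apply \eqref{leib}. This gives
\[
 \partial_i\partial_j\bigl(\Phi a^{ij}\partial_v^kX_l\bigr)+\tfrac{n-2}2\partial_j\partial_l\bigl(a^{ij}X_i\partial_v^k\Phi\bigr)=\partial_iF^i+F,\qquad F^i,F\lesssim\cA_p.
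\]
Freezing coefficients as before, we get $\av{\partial_v^kX}_{x_*,\delta}\lesssim\av{\partial_v^k\Phi}_{x_*,\delta}+\delta\cA_p$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gevrey}]
Sum Lemma~\ref{osc} over the dyadic scales below $\delta$, and use \eqref{global} for the remaining frequencies. Estimate $\nabla^{k-1}u_p$ by a difference quotient of step $c\delta\varrho$. The result is
\[
 |\nabla^{k-1}u_p(x_*)|+|\nabla^ku_p(x_*)|\lesssim\delta^\theta\cH_p+\delta^{-2}\cM_{k-2}.
\]
Let $f_p(s)$ be the supremum of the left side over $x_*\in B_s$. We use the following iteration lemma \cite[Chapter~V, Lemma~3.1]{Gi}. If $f\ge0$ is bounded on $[s_0,s_1]$ and $f(s)\le\frac12f(s+\varrho)+A\varrho^{-C}$ whenever $s_0\le s<s+\varrho\le s_1$, then $f(s_0)\le C'A(s_1-s_0)^{-C}$, where $C'$ depends only on $C$.

Take $\delta$ to be a large fixed power of $\varrho/k$. Each $f_p$ is bounded, and $[\nabla^ka]$ has a bound independent of $p$, $x_*$ and $\varrho$ because $a$ is smooth. The iteration lemma, applied to each $f_p$, shows that $f=\sup_pf_p$ is finite for $s<R_k+\epsilon_k$. Lemma~\ref{moment} now gives
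\[
 f(s)\le\tfrac12f(s+\varrho)+(k/\varrho)^C\cM_{k-2}.
\]
A second application, on $[R_k,R_k+\epsilon_k/2]$, yields $f(R_k)\le k^C\cM_{k-2}$ with $C$ independent of $k$ and $\gamma$. If $\gamma\ge2C$, this is at most $\cM_{k-1}$, which completes the induction.
\end{proof}

By the Arzel\`a--Ascoli theorem, every $p\in B_R$ now has a normal pair on $B_R$ that satisfies \eqref{jet}, \eqref{hyp} and the bounds of Proposition~\ref{gevrey}. Compactness, the continuity of $\vartheta$ and Lemma~\ref{unique} show that
\begin{equation}\label{cont}
 p\longmapsto u_p\in C^\infty(B_R)\quad\text{is continuous.}
\end{equation}
From here on all norms are Euclidean.

\subsection{The model equation}
We prepare the passage to analyticity with two lemmas that do not involve the metric. For $\Gamma\ge1$, let $\mathcal F_\Gamma$ be the space of entire functions on $\C^n$ such that, for some $C$,
\[
 |F(z+\ii A)|\le Ce^{(\Gamma A_1^2+|A'|^2)/2},\qquad z\in\R^n,\quad A=(A_1,A')\in\R^n.
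\]
For small $b\in\R^n$ define $\zeta=b+\ii\xi^0$ by $\xi^0_1=(1-b_1^2)^{1/2}$ and $\xi^0_l=-b_1b_l/\xi^0_1$ for $l\ge2$. Then $|\zeta_1|=1$, $\re(\zeta_l/\zeta_1)=0$ for $l\ge2$, and $\zeta\to\ii e_1$ as $b\to0$. Dot products of complex vectors are bilinear.

\begin{lemma}\label{compact}
Consider a sequence of integers $k\to\infty$, vectors $b\to0$, and smooth functions $f$ with values in a Euclidean space. Put $h=k^{-1/2}$. Suppose that, for every fixed $T$,
\begin{equation}\label{envelope}
 |\nabla^{k+j}f(x)|\le(1+o(1))\,e^{b\cdot x+\Gamma(jh)^2/2}\qquad(|x|,|j|\le T/h).
\end{equation}
Define $V_j(z)=\zeta_1^{-j}e^{-\zeta\cdot z/h}(\partial_1^{k+j}f)(z/h)$. Then a subsequence of $V_0$ converges weak-$*$ in $L^\infty_{\rm loc}$ to the restriction of a function $F$ with components in $\mathcal F_\Gamma$. If $F=0$, then $V_0(0)\to0$ along this subsequence.
\end{lemma}

\begin{proof}
For $A\in\R^n$ put $j=\lfloor A_1/h\rfloor$, $\omega=(1,hA')$, and
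\[
 V(A,z)=\zeta_1^k(\zeta\cdot\omega)^{-k-j}e^{-\zeta\cdot z/h}(\partial_\omega^{k+j}f)(z/h).
\]
Since $|\zeta\cdot\omega|\ge1$ and $|\omega|^{k+j}\to e^{|A'|^2/2}$, we have $|V|\le(1+o(1))e^{(\Gamma A_1^2+|A'|^2)/2}$ locally uniformly. Direct differentiation shows that $V^+=V(A+he_1,z)$ satisfies
\[
 \frac{V^+-V}h=\frac{\omega\cdot\partial_zV}{\zeta\cdot\omega},\qquad
 \partial_{A_l}V^+=\frac{h^2(k+j+1)}{\zeta\cdot\omega}\Bigl(\partial_{z_l}V-\zeta_l\frac{\omega\cdot\partial_zV}{\zeta\cdot\omega}\Bigr)
\]
for $l\ge2$. A weak-$*$ limit therefore satisfies $\partial_{A_l}V=-\ii\partial_{z_l}V$ for all $l$. It equals $F(z-\ii A)$ with $F\in\mathcal F_\Gamma$. The same identities show that the pairing of $V(A,\cdot)-V(0,\cdot)$ with a test function is $O(|A|+h)$. Hence $V_0\rightharpoonup F$.

For the last assertion fix a real $\eta\in C_c^\infty(\R^n)$ with $\eta(0)=1$. For $|j|,|s|\le1/h$, $l\ge2$ and $\omega=e_1+h^2se_l$, put
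\[
 v_j(s,x)=\eta(hx)e^{-b\cdot x}\partial_\omega^{k+j}f(x),\qquad v=v_0(0,\cdot).
\]
These functions and their $x$-gradients are uniformly bounded. With $P=b+\partial_x$ we have, in $L^\infty(\R^n)$,
\begin{equation}\label{evol}
 v_{j+1}=P_1v_j+O(h),\qquad\partial_sv_0=P_lv_{-1}+O(h).
\end{equation}
The symbol $P(\xi)=b+\ii\xi$ satisfies $|P_1|=1$ and $\re(P_l\overline{P_1})=0$ for all $l\ge2$ exactly at $\xi=\pm\xi^0$, and these zeros are nondegenerate.

Fix $T>2$ and $T'>1$. Take a Whitney partition of unity, relative to $\pm\xi^0$, on the set of $|\xi|\le2T$ at distance at least $T'h$ from these two points. We use a bounded number of functions for each dyadic distance $d$. With sufficiently small supports, on the support of each such function $\psi$ one of the following holds, where $c=c(T)>0$:
\[
 |P_1|\le1-cd;\qquad|P_1|\ge1+cd;\qquad|P_1|\ge\tfrac12\text{ and }|\re(P_l/P_1)|\ge cd\text{ for some }l.
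\]
Accordingly one of the symbols $\mathfrak m_t=P_1^t$, $P_1^{-t}$, $e^{\pm tP_l/P_1}$ decays as $t\to+\infty$, with $t$ an integer in the first two cases. Rescaling by $d$ and differentiating $n+1$ times shows that the kernel of $\psi\mathfrak m_t$ has $L^1$ norm at most $C_Te^{-c'dt}$. Apply Duhamel's formula to \eqref{evol} over a time interval of length $\lfloor1/h\rfloor$, in the direction of decay. In the third case we first substitute $v_{-1}=P_1^{-1}(v_0+O(h))$. We obtain
\[
 \|\psi(-\ii\partial)v\|_\infty\le C_T\bigl(e^{-c'd/h}+h/d\bigr)\le C_T'h/d.
\]
These pieces contribute at most $C_T/T'$ to $v(0)=V_0(0)$. The frequencies $|\xi|\ge T$ contribute at most $C/T$, by the gradient bound. The two remaining pieces contribute $2\re\int\eta V_0\varphi\,dz$, with a fixed Schwartz function $\varphi$ depending on $T'$. This tends to zero if $F=0$. Let $k$, then $T'$, and then $T$ tend to infinity.
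\end{proof}

The limit of \eqref{ric} will involve the operator
\[
 \mathcal L=\ii q(\partial_1+z_1)+(q^2-1)\partial_2-z_2.
\]

\begin{lemma}\label{model}
For every $c\in\C$, the operator $\mathcal L+c$ is injective on $\mathcal F_\Gamma$. If $G\in\mathcal F_\Gamma$ belongs to $(\mathcal L+c)\mathcal F_\Gamma$ for every $c\in\C$, then $G=0$.
\end{lemma}

\begin{proof}
Fix real values of $z_3,\dots,z_n$ and take the Fourier transform in $(z_1,z_2)$. Let $F\in\mathcal F_\Gamma$, and let $\varphi$ be supported in the unit disk about $\xi\in\R^2$. Shifting the contour by $-\ii(\xi_1/\Gamma,\xi_2)$ gives
\[
 |\langle\hat F,\varphi\rangle|\le C\exp\Bigl(-\frac{\xi_1^2}{2\Gamma}-\frac{\xi_2^2}2+C|\xi|\Bigr)\|\varphi\|_{C^3}.
\]
Put
\[
 w=\xi_1+\ii q\xi_2,\qquad\bar\partial=q\partial_{\xi_1}+\ii\partial_{\xi_2},\qquad\psi=\frac{\xi_2^2}2-\ii q\xi_1\xi_2+\frac{w^2}{4\Gamma}.
\]
Then $\bar\partial w=0$ and $\re\psi-\xi_1^2/(2\Gamma)-\xi_2^2/2=-|w|^2/(4\Gamma)$. So $e^\psi\hat F$ is a distribution with Gaussian decay. Since $\bar\partial\psi=q\xi_1-\ii(q^2-1)\xi_2$, the equation $(\mathcal L+c)F=G$ becomes
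\[
 \bar\partial\bigl(e^{\psi-c\xi_1/q}\hat F\bigr)=-e^{\psi-c\xi_1/q}\hat G.
\]
If $G=0$, the expression in parentheses is an entire function of $w$ that decays, so $F=0$. In general, pairing with $e^{c'w}$ shows that $e^\psi\hat G$ annihilates $e^{c'w-c\xi_1/q}$ for all $c'\in\C$. As $c$ and $c'$ vary, the exponent runs through all complex linear forms. The Fourier transform of $e^\psi\hat G$ then vanishes, and $G=0$.
\end{proof}

\subsection{The blow-up argument}
Let $\gamma$ be as in Proposition~\ref{gevrey}. For small $\varepsilon>0$, $K\ge1$, $|x|<\varepsilon$ and $|p|<2\varepsilon$, put
\[
\begin{gathered}
 t(x)=\varepsilon^2-|x|^2,\qquad\tau_j(x)=t(x)(1+j/K)^{-\gamma},\\
 \mathcal B_j(x)=\frac{j!}{\tau_1(x)\cdots\tau_j(x)},\qquad L_j(x,p)=|x-p|+\tau_j(x),
\end{gathered}
\]
and define
\[
 \mathcal S(\varepsilon,K)=\sup_{j\ge2,\,x,\,p}\ \frac{j^{10}}{\mathcal B_j(x)}\max\Bigl\{|\nabla^ja(x)|,\ \frac{|\nabla^j\Phi_p(x)|}{j^{1/2}},\ \frac{|\nabla^jX_p(x)|}{j^{3/4}L_j(x,p)}\Bigr\}.
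\]
By Proposition~\ref{gevrey}, the term of order $j$ is at most $(CK^\gamma)^j\varepsilon^{2j-2}/j!$. Hence $\mathcal S$ is finite and continuous in $K$, and $\mathcal S(\varepsilon,1)\to0$ as $\varepsilon\to0$. Suppose that $\mathcal S(\varepsilon,K)<1$ for some $\varepsilon$ and all $K$. Letting $K\to\infty$ gives $|\nabla^ja(x)|\le j!\,t(x)^{-j}$ for $j\ge2$, which proves (i).

We may therefore assume that $\mathcal S(\varepsilon,K)=1$ along a sequence with $\varepsilon\to0$, and we seek a contradiction. We pass to subsequences without comment. Choose $j=k$, $x=x_0$, $p=p_0$ and a direction of differentiation for which the expression defining $\mathcal S$ is at least $1/2$. After a rotation, the direction is $e_1$. For fixed $j$ the term of order $j$ is $O(\varepsilon^2)$ uniformly in $K$, so $k\to\infty$. Set
\[
 h=k^{-1/2},\qquad\tau=\tau_k(x_0),\qquad\lambda=k/\tau,\qquad b=-\tau\nabla\ln t(x_0).
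\]
Then $|b|\le2\varepsilon$. Let $p$ be any sequence with $|p|<2\varepsilon$, and put $L=L_k(x_0,p)$ and $\kappa=\tau/L\le1$.

We work at points $x=x_0+h\tau z$ with $z$ bounded. There $\tau^2|\nabla^2\ln t|\le C\varepsilon^2$, so $\varpi=t(x_0)/t(x)$ satisfies $\varpi^k=(1+o(1))e^{b\cdot z/h}$. At $x_0$ we have
\[
 \frac{\mathcal B_{k+j}}{\mathcal B_{k+j-1}}=\lambda\Bigl(1+\frac jk\Bigr)\Bigl(1+\frac j{K+k}\Bigr)^\gamma.
\]
With $\Gamma=1+\gamma$ it follows that, for bounded $jh$,
\[
 \mathcal B_{k+j}(x)\le(1+o(1))\mathcal B_k(x_0)\lambda^je^{b\cdot z/h+\Gamma(jh)^2/2},\qquad L_{k+j}(x,p)/L\to1.
\]
Multiply each of $a$, $k^{-1/2}\Phi_p$ and $k^{-3/4}X_p/L$ by $k^{10}\lambda^k/\mathcal B_k(x_0)$, and regard it as a function of $\lambda(x-x_0)=z/h$. The three resulting functions satisfy \eqref{envelope}. Let $V_j^a,V_j^\Phi,V_j^X$ be their amplitudes and $F^a,F^\Phi,F^X$ their limits, as in Lemma~\ref{compact}. We fix $F^a$ first; it does not depend on $p$.

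For $p=p_0$, one of the three amplitudes has $|V_0(0)|\ge1/2$. By Lemma~\ref{compact}, it remains to show that all three limits vanish.

\subsubsection{The nonlinear terms}
Put $m_j=\prod_{i=1}^j\tau/\tau_i(x_0)$, with $m_j=1$ for $j\le0$. Then $\tau^j\mathcal B_j(x)/j!=m_j\varpi^j$. The factors $\tau/\tau_i(x_0)$ increase with $i$, are at most $1$ for $i\le k$, and tend to $1$ when $i-k$ is bounded. In particular $m_im_j\le m_{i+j}$ for $i,j\ge0$. We say that $f$ has \emph{weight $s$} if, for some fixed integer $C$,
\[
 \frac{\tau^j}{j!}|\nabla^jf(x)|\le C(1+j)^{s-10}m_{j-C}\,\varpi^j\qquad(0\le j\le k).
\]
For $d\le2$, the functions $\tau^d\nabla^da$, $\tau^d\nabla^d\Phi$ and $\tau^d\nabla^dX/L$ have weights $d$, $d+\frac12$ and $d+\frac34$, respectively. For $j+d\ge2$ this follows from $\mathcal S=1$ and the bound $L_i(x,p)\le CL\,\tau_i(x_0)/\tau$ for $i\le k+2$. For $j+d\le1$ it follows from \eqref{hyp} and $X(p)=0$.

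By the Leibniz rule, for $0\le s\le5/2$ a product of functions of weight $s$ has weight $s$. Put $\mathcal U=k^{-10}\mathcal B_k(x_0)e^{\zeta\cdot z/h}$. If $f$ has weight $s\le5/2$ and $f'$ has weight $3/4$, then
\begin{equation}\label{para}
\begin{gathered}
 \partial_1^kf=O(k^s)\,\mathcal U,\\
 \partial_1^k(f'f)=\sum_{j\le1/h}\binom kj\partial_1^jf'\,\partial_1^{k-j}f+O(k)\,\mathcal U.
\end{gathered}
\end{equation}
The second estimate holds because $\sum_{1/h<j\le k}j^{-37/4}(k-j+1)^{-15/2}=O(k^{-9})$.

For a coefficient $f'$ of weight $3/4$ and $0\le j\le1/h$, write
\[
 f'_j(z)=\binom kj(\lambda\zeta_1)^{-j}(\partial_1^jf')(x).
\]
The definition of weight and the identity $V_{j+1}=V_j+h\zeta_1^{-1}\partial_1V_j$ give
\begin{equation}\label{exp}
\begin{gathered}
 |\nabla_z^lf'_j|\le Ch^l(1+j)^{l-9}\qquad(l\le4),\\
 V_{-j}=V_0-jh\zeta_1^{-1}\partial_1V_0+\partial_1^2\,O(j^2h^2),
\end{gathered}
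\end{equation}
where the $O$-term is measured in $L^\infty_{\rm loc}$. On amplitudes, $\tau\partial_x$ acts as $k\mathsf D$, where $\mathsf D=\zeta+h\partial_z$. By \eqref{exp}, the sums over $j$ below can be passed to the limit term by term in the sense of distributions.

Multiply \eqref{lap} by $\tau/L$. All terms but the first have weight $3/2$. Apply $\partial_1^k$ and divide by $k^{7/4}\mathcal U$. By \eqref{para},
\[
 \sum_j(\Phi a^{il})_j\,\mathsf D_iV_{-j}^{X_l}=o(1).
\]
Since $\Phi a\to I$ and $\zeta\to\ii e_1$, the first component of $F^X$ vanishes. The others vanish because $\mathsf D_1V_0^{X_l}=\mathsf D_lV_0^{X_1}$. In the same way $\partial_ia^{ij}=0$ passes to the limit. Thus
\begin{equation}\label{easy}
 F^X=0,\qquad F^ae_1=0.
\end{equation}

Next multiply \eqref{ric} by $\tau^2/L^2$. Its right side becomes a polynomial in $\kappa$, $a$, $\Phi$, $X/L$, $\tau\nabla a$, $\tau\nabla\Phi$ and $\tau\nabla X/L$, so it has weight $7/4$. The coefficients $\tilde c=c/L^2$ and $\tilde d^{\,il}=\Phi^2a^{il}X\otimes X/L^2$ have weight $3/4$. Apply $\partial_1^k$ and divide by $k^2\mathcal U$ to obtain
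\begin{equation}\label{amp}
 h^{-1}\sum_j\tilde c_j^{\,il}\,\mathsf D_i\mathsf D_lV^\Phi_{-j}=\sum_j\tilde d_j^{\,il}\cdot\mathsf D_i\mathsf D_lV^a_{-j}+o(1).
\end{equation}
Define
\[
 \mathcal C(p)=\tau^{-2}\sum_{j\le1/h}\binom kj(\lambda\zeta_1)^{-j}(\partial_1^jc^{il})(x_0)\,\zeta_i\zeta_l.
\]
By \eqref{exp}, the left side of \eqref{amp} is $(h^{-1}\kappa^2\mathcal C(p)+\mathcal P)V_0^\Phi+o(1)$ in the sense of distributions, where
\[
 \mathcal P=\sum_j\Bigl(h^{-1}z\cdot\nabla_z\tilde c_j^{\,il}(0)\,\zeta_i\zeta_l+\tilde c_j^{\,il}(0)\bigl(2\zeta_i\partial_l-j\zeta_1^{-1}\zeta_i\zeta_l\partial_1\bigr)\Bigr).
\]

\subsubsection{The limit and the choice of base point}
Let
\[
 \mathsf n(y,\zeta)=(y\cdot y)(\zeta\cdot\zeta)+(n-2)(y\cdot\zeta)^2
\]
be the principal symbol of $N$. We may assume that $(x_0-p)/L\to y_*$ and $\kappa\to\kappa_*$, so that $|y_*|+\kappa_*=1$. At the point $x_0+\tau s$ we have $a\to I$, $\Phi\to1$ and $X/L\to y_*+\kappa_*s$, locally smoothly in $s$. Moreover $\binom kj(\lambda\zeta_1)^{-j}\partial_1^j$ tends to $(-\ii\partial_{s_1})^j/j!$ for each $j$. In the limit, the sums over $j$ are therefore Taylor series evaluated at $s=-\ii e_1$. With $\hat y=y_*-\ii\kappa_*e_1$ we obtain
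\begin{equation}\label{limits}
\begin{gathered}
 \kappa^2\mathcal C(p)\to\mathsf n(\hat y,\ii e_1)=-q^2(y_{*1}-\ii\kappa_*)^2-|y_*'|^2,\\
 \mathcal P\to\kappa_*\,\partial_y\mathsf n(\hat y,\ii e_1)\cdot(z+e_1\partial_1)+\partial_\zeta\mathsf n(\hat y,\ii e_1)\cdot\partial_z.
\end{gathered}
\end{equation}
The right side of \eqref{amp} tends to $-F^a(\hat y,\hat y)$.

There are two cases. If $h^{-1}\kappa^2|\mathcal C(p)|\to\infty$, then division of \eqref{amp} by $h^{-1}\kappa^2\mathcal C(p)$ gives $F^\Phi=0$. Otherwise we may assume that this quantity is bounded. Then $\mathsf n(\hat y,\ii e_1)=0$, which forces $\kappa_*>0$ and $y_*=\kappa_*qe$ for a unit vector $e\perp e_1$. We may also assume that $\mathcal C(p)/h\to2qc$ with $c\in\C$. Rotations fixing $e_1$ preserve $\mathcal F_\Gamma$, so we can take $e=e_2$. At $(qe_2-\ii e_1,\ii e_1)$ we have
\[
 \partial_y\mathsf n=2\ii q^2e_1-2qe_2,\qquad\partial_\zeta\mathsf n=2q(q^2-1)e_2.
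\]
Hence $\mathcal P\to2q\kappa_*^2\mathcal L$. In view of \eqref{easy}, the limit of \eqref{amp} is
\begin{equation}\label{limit}
 (\mathcal L+c)F^\Phi=-\tfrac q2F^a(e,e).
\end{equation}

We now show that every pair $(e,c)$ occurs. Fix a unit vector $e\perp e_1$. By \eqref{cont}, the maps
\[
 (s_1,s_2)\longmapsto\mathcal C\bigl(x_0-\tau(s_1e_1+s_2e)\bigr)
\]
are continuous. By \eqref{limits} they converge locally uniformly to $-q^2(s_1-\ii)^2-s_2^2$. As a map from $\R^2$ to $\C$, this has a nondegenerate zero at $(0,q)$. Given $c\in\C$, the Brouwer degree therefore provides points $(s_1,s_2)\to(0,q)$ at which $\mathcal C=2qch$. For this sequence of base points, \eqref{limit} holds with some $F^\Phi\in\mathcal F_\Gamma$.

The second part of Lemma~\ref{model} now gives $F^a(e,e)=0$ for all $e\perp e_1$. With \eqref{easy}, this means that $F^a=0$. Finally take $p=p_0$. In the first case above, $F^\Phi=0$. In the second, \eqref{limit} is homogeneous, and $F^\Phi=0$ by the first part of Lemma~\ref{model}. All three limits vanish, which is the desired contradiction. This proves (iii)$\Rightarrow$(i) and Theorem~\ref{main}.\qed

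\section{The set of points where normalization fails}\label{sec:failure}
\begin{proof}[Proof of Corollary~\ref{baire}]
Theorem~\ref{main} gives $\Omega\subset E$. If $E_\Lambda\setminus\Omega$ were dense in a nonempty open set, the theorem would place that set inside $\Omega$, which is absurd. So $E\setminus\Omega$ is the union of the nowhere dense sets $E_\Lambda\setminus\Omega$, $\Lambda\in\mathbb N$.
\end{proof}

The corollary gives simple metrics for which normalization fails on a residual set. Let $f\in C^\infty(\R)$ be nowhere analytic, and put
\[
 g_0=dx_1^2+\dots+dx_{n-1}^2+e^{2f(x_1)}dx_n^2.
\]
Suppose that a conformal multiple $g$ is analytic in some chart. The fields $\partial_2$ and $\partial_n$ solve the conformal Killing equation of $g$, which is overdetermined elliptic, so they are analytic in that chart. Then $g_0=g/|\partial_2|_g^2$ is analytic there as well. Hence $|\partial_n|_{g_0}^2=e^{2f}$ is an analytic function of arclength along the $x_1$-lines, which are geodesics. This contradicts the choice of $f$. Thus $\Omega$ is empty, and $E$ is meager for every continuous $\vartheta$.

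The uniformity in Theorem~\ref{main} and the exceptional set in Corollary~\ref{baire} cannot be omitted. On $\R^n$ put $v=x_1e_2-x_2e_1$, $w=x_1e_3-x_3e_1$, and
\[
 g_0=\exp\Bigl(e^{-1/|x|^2}\bigl(|w|^2\,v\otimes v-|v|^2\,w\otimes w\bigr)\Bigr).
\]
The exponent is trace free and annihilates $x$. So the Cartesian coordinates are normal at $0$, and $g_0$ is itself conformal normal there. Elsewhere $g_0$ is analytic, so $E=\R^n$ for $\vartheta=0$. If $0$ belonged to $\Omega$, then $g_0$ would coincide near $0$ with the analytic solution of Section~\ref{sec:exist}, by Lemma~\ref{unique}. It would then be analytic in its own normal coordinates. This is impossible, because $g_0-I$ vanishes to infinite order at $0$ but not on any neighborhood of $0$. Hence $E\setminus\Omega=\{0\}$.

Our results do not decide whether an individual point outside $\Omega$ belongs to $E$. They also leave two more specific questions. Proposition~\ref{gevrey} makes no use of the prescribed value of $d\Phi(p)$. So if smooth conformal normal metrics with arbitrary first jets exist at a nonmeager set of points, then the conformal class is Gevrey on some open set. The continuity of $\vartheta$ enters the proof of analyticity only through the degree argument.

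\begin{question}
Does Corollary~\ref{baire} remain true if $d\Phi(p)$ is left unrestricted in the definition of $E$?
\end{question}

\begin{question}
Can $E\setminus\Omega$ have positive measure?
\end{question}

\end{document}
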